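\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{stat}[1]{{\bf #1.\ }\em}{\par}
\newenvironment{plainstat}[1]{{\bf #1.\ }}{\par}
\numberwithin{equation}{section}
\begin{document}

\title[Strong polarization in Euclidean space]
{On the strong polarization inequality in Euclidean space and affine root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textsc{Abstract}\end{center}
The strong polarization inequality, conjectured by K. Ball and P. Frenkel and proved by \'A.D. Mart\'inez and O. Ortega-Moreno, concerns finitely many great spheres in a sphere. We prove its counterpart for infinite hyperplane arrangements in Euclidean space. If long segments cross at most $\kappa$ hyperplanes per unit length, then the infimum of the sum of the inverse squared distances to the hyperplanes is at most $\pi^2\kappa^2$. The bound is sharp in every dimension, and a periodic arrangement attains it exactly when it is the arrangement of an affine root system.

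\tableofcontents

\section{Introduction}

In 1951 T. Bang solved Tarski's plank problem (see \cite{Bang}), and forty years later K. Ball extended the solution to normed spaces (see \cite{Ball}). Both theorems produce a point which is far from each of finitely many given hyperplanes. Ball and P. Frenkel later conjectured that on the sphere all the distances can be controlled together: for unit vectors $u_1,\dots,u_n$ there should be a unit vector $x$ with
\begin{equation}\label{BF}
\sum_{j=1}^n\ip{u_j}{x}^{-2}\le n^2 .
\end{equation}
This is the strong polarization problem (see \cite{Am}).

In 2013 G. Ambrus, Ball and T. Erd\'elyi published the solution for the circle (see \cite{ABE}). It was extended to other kernels by T. Erd\'elyi and E.B. Saff, and by D.P. Hardin, A.P. Kendall and Saff (see \cite{ES} and \cite{HKS}). The circle problem is also a problem about periodic subsets of the line, and in this form the Gaussian kernel was treated by M. Faulhuber and S. Steinerberger (see \cite{FS}).

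In 2026 \'A.D. Mart\'inez and O. Ortega-Moreno proved \eqref{BF} in all dimensions (see \cite{MO1}). They then showed that the extremal configurations are exactly the finite reflection systems (see \cite{MO2}).

In this paper we replace the sphere by Euclidean space. A great circle crosses $n$ great spheres $n/\pi$ times per unit length, so the right hand side of \eqref{BF} is the square of $\pi$ times a crossing density. Let $\cH$ be a locally finite family of hyperplanes in $\R^d$, let $N(x,y)$ be the number of them which strictly separate $x$ from $y$, and put
$$
U(x)=\sum_{H\in\cH}\frac1{\dist(x,H)^2},\qquad
\kappa=\limsup_{|x-y|\to\infty}\frac{N(x,y)}{|x-y|}.
$$
Two questions arise. Is $\inf U\le\pi^2\kappa^2$? And do affine root systems (see \cite{Mac}) take over the role of the finite ones? For periodic subsets of the line the answer is in \cite{ABE}. For $d\ge2$ we know of no earlier sharp bound, and we have not seen the questions stated in print. We answer the first for all arrangements, and the second for periodic ones, a restriction which cannot simply be dropped (see \ref{nonper}).

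\subsection{}\label{thm1}
\begin{stat}{Theorem}
Every locally finite family of hyperplanes in $\R^d$ satisfies
$$\inf_{x\in\R^d}U(x)\le\pi^2\kappa^2 .$$
\end{stat}

\subsection{}\label{thm2}
\begin{stat}{Theorem}
Assume that $\cH$ is invariant under a lattice of full rank and that its normals span $\R^d$. The following are equivalent:
\par (1) $\min U=\pi^2\kappa^2$.
\par (2) No hyperplane is repeated, and $\cH$ is stable under the reflection in each of its members. That is, $\cH$ is the set of mirrors of an affine root system.
\end{stat}

Applied to finitely many equally spaced families, Theorem \ref{thm1} gives:

\subsection{}\label{cor1}
\begin{stat}{Corollary}
For all non-zero $v_1,\dots,v_n\in\R^d$ and all $\varphi_1,\dots,\varphi_n\in\R$,
$$
\inf_{x\in\R^d}\ \sum_{j=1}^n\frac{|v_j|^2}{\sin^2(\ip{v_j}{x}+\varphi_j)}\le\max_{\pm}\Big|\sum_{j=1}^n\pm v_j\Big|^2 .
$$
\end{stat}

The idea of averaging over the critical points of a product, with the inverse Hessian determinant as weight, is taken from \cite{MO1}. Identities for such weights go back to K. Aomoto and P.J. Forrester (see \cite{AF}). The Euler--Jacobi theorem and the finite dimensional interpolation used in \cite{MO1} and \cite{MO2} are not available for a general infinite arrangement. We use instead a shift of contour. In one variable this is the classical reason why G. Boole's transformation preserves Lebesgue measure and why sums of cotangents preserve Cauchy laws (see \cite{Boole} and \cite{Letac}).

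\subsection{Contents of this paper}
Section \ref{prelim} fixes the notation. In Section \ref{contour} we prove the contour identity on which both theorems rest. In Section \ref{scales} we find regions where a given arrangement looks homogeneous, and in Section \ref{pf1} we prove Theorem \ref{thm1}. In Sections \ref{periodic} and \ref{pf2} we obtain an exact mean value formula for weighted periodic arrangements and prove Theorem \ref{thm2}. Section \ref{table} compares the sharp inequalities and their extremal configurations, and Section \ref{further} collects some remarks.

\section{Preliminaries}\label{prelim}

We write $V=\R^d$, with $d\ge1$, and extend the inner product bilinearly to $V\otimes\mathbb C$. For $\xi\ne0$ we put $\hat\xi=\xi/|\xi|$. The letters $c,C$ stand for positive constants which may change from line to line.

\subsection{}
\begin{plainstat}{Definition}
An {\em arrangement} is a locally finite family $\cH$ of affine hyperplanes of $V$, repetitions being allowed. Its {\em cells} are the components of the complement of its union. For $H\in\cH$ we fix a unit normal $\nu_H$ and an equation $\ell_H(x)=\ip{\nu_H}{x}-s_H$, so that $U=\sum_H\ell_H^{-2}$.
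\end{plainstat}

\subsection{}\label{count}
\begin{stat}{Lemma}
If $\kappa<\infty$, then for all $x\in V$ and $r\ge0$
$$\#\{H:\ |\ell_H(x)|\le r\}\le C(1+r).$$
Hence for $r\ge1$ the hyperplanes with $|\ell_H(x)|\ge r$ contribute at most $C/r$ to $U(x)$.
\end{stat}
\begin{proof}
Choose $r_0$ such that $N(x,y)\le(\kappa+1)|x-y|$ whenever $|x-y|\ge r_0$, and let $r'=r_0+1+r\sqrt d$. Some coordinate of $\nu_H$ has modulus at least $d^{-1/2}$. So if $|\ell_H(x)|\le r$, then $H$ separates one of the $d$ pairs $x\pm r'e_i$. The second claim follows by summing over dyadic ranges.
\end{proof}

\subsection{Two settings}\label{settings}
We shall work with finitely many families $\cH_1,\dots,\cH_n$ of parallel hyperplanes, with unit normals $\nu_1,\dots,\nu_n$, in one of the following settings.

\par (F) {\em The finite setting.} Here $\Omega=V$ and $w(z)=e^{-\ip zz}$. Each $\cH_j$ is one hyperplane, with equation $\ell_j$, and $f_j=1/\ell_j$.

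\par (P) {\em The periodic setting.} Here $\Omega=V/\Lambda$ for a lattice $\Lambda$ of full rank, and $w=1$. Non-zero vectors $v_j$ spanning $V$ are given, with $\ip{v_j}{\Lambda}\subseteq\pi\Z$. We put $\theta_j(x)=\ip{v_j}{x}+\varphi_j$, let $\cH_j$ consist of the hyperplanes on which $\theta_j\in\pi\Z$, and put $\nu_j=\hat v_j$, $f_j=|v_j|\cot\theta_j$.

In both settings $\delta_j(x)$ is the distance from $x$ to the union of $\cH_j$, and $\delta=\min_j\delta_j$. For $x,y\in V$ one has, away from the poles,
\begin{equation}\label{fj}
\ip{\nu_j}{y}\,\im f_j(x+iy)\le0,\qquad
|f_j(x+iy)|\le C+\frac{C}{\max(\delta_j(x),|\ip{\nu_j}{y}|)} .
\end{equation}
For a vector $t$ of positive weights we define the field
$$F_t=\sum_j t_jf_j\nu_j .$$
A vector $\xi$ is {\em generic} if $\ip{\nu_j}{\xi}\ne0$ for all $j$, and then $\sigma_j(\xi)=\sgn\ip{\nu_j}{\xi}$.

\subsection{}
\begin{plainstat}{Definition}
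A function is {\em admissible} if it is a linear combination of $1$, of the $f_j$, and of products $f_jf_k$ for which $\cH_j$ and $\cH_k$ have no hyperplane in common.
\end{plainstat}

Two distinct hyperplanes are either transversal or disjoint. So for such $j,k$
\begin{equation}\label{integrable}
(\delta_j\delta_k)^{-\alpha}\ \text{ is integrable against } w\,dx \text{ on }\Omega\text{ for }0\le\alpha<1,
\end{equation}
and in setting (F) this remains true after multiplying by a power of $1+|x|$.

\subsection{Notation in the periodic setting}\label{notP}
The cells are bounded and there are finitely many of them modulo $\Lambda$. On a cell, $F_t$ is the gradient of $\sum t_j\log|\sin\theta_j|$. This function has negative definite Hessian and tends to $-\infty$ at the boundary. Hence $F_t$ maps each cell diffeomorphically onto $V$. Put
$$
J_t=\det(-DF_t)>0,\qquad h_t(\xi)=\sum_jt_j|\ip{v_j}{\xi}| .
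$$
For a continuous function $g$ on the complement of the arrangement in $\Omega$ define
$$
\Phi_t[g](y)=\sum_{p\in\Omega,\ F_t(p)=y}\frac{g(p)}{J_t(p)} .
$$
This is a continuous function of $y$, and for compactly supported continuous $\phi$
\begin{equation}\label{push}
\int_\Omega g\,\phi(F_t)\,dx=\int_V\Phi_t[g]\,\phi\,dy .
\end{equation}
For generic $\xi$ we have $f_j(x+i\tau\xi)\to-i\sigma_j(\xi)|v_j|$ as $\tau\to+\infty$, uniformly in $x$. The corresponding limit of an admissible function $g$ is denoted by $g_\infty(\xi)$. It does not depend on $t$.

\section{Step \romannumeral1: Shifting the contour}\label{contour}

\subsection{}\label{proper}
\begin{stat}{Lemma}
In setting (F) one has $\delta(x)^{-1}\le C(1+|F_t(x)|)(1+|x|)$. In setting (P) the same holds without the last factor. The constant is locally uniform in $t$.
\end{stat}
\begin{proof}
In setting (F) fix a cell and a point $a$ in it. For $x$ in this cell
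$$
\ip{F_t(x)}{a-x}=\sum_jt_j\Big(\frac{\ell_j(a)}{\ell_j(x)}-1\Big),
$$
and all the ratios are positive. This gives the bound on the cell, and there are finitely many cells. In setting (P) the field $F_t$ is, on a given cell, a bounded function plus a finite sum of terms $t_j\nu_H/\ell_H$ over the hyperplanes meeting the closure of the cell. The same argument applies.
\end{proof}

\subsection{}\label{shift}
\begin{stat}{Proposition}
Let $g$ be admissible, let $\psi$ be a Schwartz function on $V$, and let $\phi(y)=\int\psi(\xi)e^{-i\ip\xi y}d\xi$. Then in both settings, for every $\tau>0$,
$$
\int_\Omega w\,g\,\phi(F_t)\,dx=\int_V\psi(\xi)\int_\Omega w(z)\,g(z)\,e^{-i\ip{\xi}{F_t(z)}}\,dx\,d\xi,
\qquad z=x+i\tau\hat\xi .
$$
Both sides converge absolutely, and the exponential on the right has modulus at most $1$.
\end{stat}
\begin{proof}
The bound on the exponential follows from the first part of \eqref{fj}. We treat $g=f_jf_k$; for $g=f_j$ and $g=1$ one omits factors from the estimates below. In setting (P) the factors $1+|x|$ are to be omitted.

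The generic vectors form finitely many open polyhedral cones $\Gamma$. Fix $\xi_\Gamma\in\Gamma$ and put
$$\phi_\Gamma(y)=\int_\Gamma\psi(\xi)e^{-i\ip\xi y}d\xi,\qquad g_\varepsilon(z)=g(z+i\varepsilon\xi_\Gamma).$$
Then $\phi=\sum_\Gamma\phi_\Gamma$, so it is enough to prove the identity with $\phi_\Gamma$ on the left and the integral over $\Gamma$ on the right.

Let $\varepsilon>0$ and $\xi\in\Gamma$. The function $w\,g_\varepsilon\,e^{-i\ip\xi{F_t}}$ is holomorphic near $V+i\tau'\hat\xi$ for every $\tau'>0$. Its integral over $\Omega+i\tau'\hat\xi$ does not depend on $\tau'$, since by the Cauchy--Riemann equations the $\tau'$-derivative is the integral of a derivative along $\hat\xi$. For $0<\tau'\le\tau$ the integrand is bounded by $C_\varepsilon w(x)$, so we may let $\tau'\to0$. Integrating over $\xi$ we get
\begin{equation}\label{eps}
\int_\Omega w\,g_\varepsilon\,\phi_\Gamma(F_t)\,dx=\int_\Gamma\psi(\xi)\int_\Omega w(z)g_\varepsilon(z)e^{-i\ip\xi{F_t(z)}}dx\,d\xi .
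\end{equation}

It remains to let $\varepsilon\to0$. One integration by parts gives $|\phi_\Gamma(y)|\le C/(1+|y|)$. So by Lemma \ref{proper}, $|\phi_\Gamma(F_t(x))|\le C(1+|x|)\delta(x)$. As $\delta\le\min(\delta_j,\delta_k)$, \eqref{fj} yields
$$
|g_\varepsilon\,\phi_\Gamma(F_t)|\le C(1+|x|)^2\big(1+(\delta_j\delta_k)^{-1/2}\big).
$$
On the right of \eqref{eps}, $\ip{\nu_j}{\hat\xi}$ and $\ip{\nu_j}{\xi_\Gamma}$ have the same sign. Hence
$$
|g_\varepsilon(z)|\le C\prod_{l\in\{j,k\}}\big(1+\delta_l(x)^{-3/4}|\ip{\nu_l}{\hat\xi}|^{-1/4}\big).
$$
Both bounds are independent of $\varepsilon$. They are integrable by \eqref{integrable}, and because $|\ip\nu{\hat\xi}|^{-1/2}$ is integrable on the sphere. Dominated convergence completes the proof.
\end{proof}

\subsection{}\label{fourier}
\begin{stat}{Corollary}
In setting (P), for every admissible $g$, all positive weights $t$ and all $y\in V$,
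$$
\Phi_t[g](y)=\frac{\vol\Omega}{(2\pi)^d}\int_Vg_\infty(\xi)\,e^{-h_t(\xi)+i\ip\xi y}\,d\xi .
$$
\end{stat}
\begin{proof}
For generic $\xi$ the inner integral in Proposition \ref{shift} does not depend on $\tau$. Letting $\tau\to\infty$ we see that it equals $\vol\Omega\cdot g_\infty(\xi)e^{-h_t(\xi)}$. Now take $\phi$ smooth with compact support, and apply \eqref{push} and Fourier inversion. Both sides of the claimed formula are continuous in $y$.
\end{proof}

\section{Step \romannumeral2: The arrangement at large scales}\label{scales}

Let $\cH$ be an arrangement with $\kappa<\infty$. We regard $(\nu,s)\in S^{d-1}\times\R$ as the hyperplane $\ip\nu x=s$. For $a\in V$ and $T>0$ let $\mu_{a,T}$ be the measure which, for each $H\in\cH$, puts mass $1/(2T)$ at each of the two points $\pm(\nu_H,-\ell_H(a)/T)$. It describes $\cH$ in the coordinate $(x-a)/T$.

\subsection{}\label{flat}
\begin{stat}{Proposition}
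There are $a_k\in V$ and $T_k\to\infty$ such that $\mu_{a_k,T_k}$ converges vaguely to $\omega\otimes ds$, where $\omega$ is a finite measure on $S^{d-1}$ with
\begin{equation}\label{zonoid}
\int|\ip\nu\xi|\,d\omega(\nu)\le\kappa|\xi|\qquad(\xi\in V).
\end{equation}
\end{stat}
\begin{proof}
Let $\cM$ be the set of vague limits of sequences $\mu_{a_k,T_k}$ with $T_k\to\infty$. By Lemma \ref{count} it is non-empty and compact, and every $\mu\in\cM$ satisfies
\begin{equation}\label{mubounds}
\mu\{|s-\ip\nu x|<r\}\le Cr,\qquad \mu\{\text{hyperplanes separating }x,y\}\le\kappa|x-y| .
\end{equation}
In particular the hyperplanes through a given point form a null set. Let $\mu^{a,r}$ be $1/r$ times the image of $\mu$ under $(\nu,s)\mapsto(\nu,(s-\ip\nu a)/r)$. Since $(\mu_{a',T})^{a,r}=\mu_{a'+Ta,Tr}$, the set $\cM$ is stable under $\mu\mapsto\mu^{a,r}$.

For $\mu\in\cM$ and a continuous function $\chi$ on the sphere put
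$$
u^\mu_\chi(x)=\int\chi(\nu)\big(\mathbf 1_{s<\ip\nu x}-\mathbf 1_{s<0}\big)\,d\mu .
$$
By \eqref{mubounds} this function is Lipschitz, with constant $\kappa\max|\chi|$. Fix $\mu$. By Rademacher's theorem there is a point $a$ at which $u^\mu_\chi$ is differentiable for all $\chi$ in a countable dense set. Let $\mu'\in\cM$ be a limit of $\mu^{a,r}$ along a sequence $r\to0$. The discontinuities of the integrand are $\mu'$-null, so
$$u^{\mu'}_\chi(x)=\lim\,\big(u^\mu_\chi(a+rx)-u^\mu_\chi(a)\big)/r .$$
Hence $u^{\mu'}_\chi$ is linear for all $\chi$ in the dense set, and so for all $\chi$.

Let $e$ be a unit vector and let $\chi$ be supported in the hemisphere $\ip\nu e>0$. Linearity along $\R e$ says that the integral of $\chi$ over $\{\alpha\le s/\ip\nu e<\alpha'\}$ is proportional to $\alpha'-\alpha$. So over this hemisphere $\mu'$ is the product of a measure in $\nu$ with Lebesgue measure in $s$. Such hemispheres cover the sphere, whence $\mu'=\omega\otimes ds$. Finiteness of $\omega$ and \eqref{zonoid} follow from \eqref{mubounds}.
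\end{proof}

\subsection{Notation}\label{hb}
With $\omega$ as above put
$$
b(\xi)=\pi\int\sgn\ip\nu\xi\;\nu\,d\omega(\nu),\qquad h(\xi)=\ip\xi{b(\xi)}=\pi\int|\ip\nu\xi|\,d\omega(\nu).
$$
For every unit vector $e$ we have $\ip{b(\xi)}e\le h(e)\le\pi\kappa$. Thus $|b(\xi)|\le\pi\kappa$.

\section{Step \romannumeral3: Proof of the inequality}\label{pf1}

We prove Theorem \ref{thm1}. We may assume that $\kappa<\infty$ and $\inf U>0$. Fix $0<A<\inf U$ and $\varepsilon>0$. We shall show that $A\le\pi^2\kappa^2+d\varepsilon^2$.

Let $\psi(\xi)=e^{-\varepsilon^2|\xi|^2/2}$ and let $\phi$ be as in Proposition \ref{shift}. Then $\phi$ is a positive Gaussian, the function $|y|^2\phi(y)$ corresponds in the same way to $-\Delta\psi$, and
\begin{equation}\label{lap}
-\Delta\psi=(d\varepsilon^2-\varepsilon^4|\xi|^2)\psi\le d\varepsilon^2\psi .
\end{equation}

\subsection{A random perturbation}
Replace each $s_H$ by $s_H+\zeta_H$, where the $\zeta_H$ are independent and uniform on $[-\varrho,\varrho]$. The new potential is at least $\sum(|\ell_H|+\varrho)^{-2}$. If $|\ell_H(x)|\le\sqrt\varrho$ for some $H$, this sum is at least $(\sqrt\varrho+\varrho)^{-2}$ at $x$. Otherwise it is at least $(1+\sqrt\varrho)^{-2}U(x)$. So we may fix $\varrho>0$ and $A'>A$ such that the new potential is at least $A'$ everywhere, for all values of the $\zeta_H$. Almost surely the new hyperplanes are distinct.

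\subsection{Finite arrangements}
Take $a_k$, $T=T_k$ and $\omega$ from Proposition \ref{flat}, and fix $L\ge1$. Keep the hyperplanes with $|\ell_H(a_k)|\le LT$; there are at most $CLT$ of them. Write them in the rescaled coordinate, with equations $\ell_j^0$ before and $\ell_j$ after the perturbation. Thus $\ell_j-\ell^0_j$ is uniform on $[-\varrho/T,\varrho/T]$. We are in setting (F), and we take all weights equal to $1/T$. Put
$$
F_k=\frac1T\sum_j\frac{\nu_j}{\ell_j},\qquad U_k=\frac1{T^2}\sum_j\frac1{\ell_j^2},
$$
$$
W_k=U_k-\ip{F_k}{F_k}=-\frac1{T^2}\sum_{j\ne l}\frac{\ip{\nu_j}{\nu_l}}{\ell_j\ell_l}.
$$
The double poles have cancelled, so $W_k$ is almost surely admissible.

The number $U_k(x)$ is the perturbed potential at $a_k+Tx$, less the contribution of the discarded hyperplanes. For $|x|\le L/2$ this contribution is $O(1/T)$ by Lemma \ref{count}. So for large $k$ we have $U_k\ge A$ on this ball, and therefore
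\begin{equation}\label{main}
A\int w\,\phi(F_k)-A\phi(0)\int_{|x|>L/2}w\ \le\ \int w\,W_k\,\phi(F_k)+\int w\,|F_k|^2\phi(F_k).
\end{equation}
We rewrite the three integrals involving $F_k$ by Proposition \ref{shift}, with $z=x+i\hat\xi$. Note that $|w(z)|=e\,w(x)$. Let $\fm$ be the product of the law of the $\zeta_H$, the measure $w(x)\,dx$, and the measure $(\psi+|\Delta\psi|)\,d\xi$. It is finite, and under it $\hat\xi$ is uniformly distributed on the sphere. Define
$$
F^L(z)=\int_{S^{d-1}}\nu\int_{-L}^L\frac{ds}{\ip\nu z-s}\,d\omega(\nu).
$$

\subsection{}\label{limits}
\begin{stat}{Lemma}
(1) As $L\to\infty$, $F^L(z)\to-ib(\xi)$ in $L^2(\fm)$.
\par (2) For fixed $L$, as $k\to\infty$, $F_k(z)\to F^L(z)$ and $W_k(z)\to-\ip{F^L(z)}{F^L(z)}$ in $L^1(\fm)$.
\end{stat}
\begin{proof}
For non-real $u$ the integral $\int_{-L}^L ds/(u-s)$ tends to $-i\pi\sgn\im u$. Its modulus is at most
\begin{equation}\label{logbound}
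\pi+\Big|\log\frac{|u+L|}{|u-L|}\Big|\le\pi+\log\Big(1+\frac{2|u|}{|\im u|}\Big).
\end{equation}
For $u=\ip\nu z$ we have $\im u=\ip\nu{\hat\xi}$, and the right hand side is square integrable for $\omega\otimes\fm$. This proves (1).

For (2) put $\alpha_j=\ip{\nu_j}{\hat\xi}$. Let $\chi_\beta:\R\to[0,1]$ be continuous and even, equal to $0$ on $[0,\beta]$ and to $1$ on $[2\beta,\infty)$. Let $F_{k,\beta}$ and $W_{k,\beta}$ be obtained by multiplying each $1/\ell_j(z)$ by $\chi_\beta(\alpha_j)$. Define $F^L_\beta$ in the same way. For fixed $\beta$ the kernels are continuous and bounded by $1/\beta$. So by Proposition \ref{flat}, $F_{k,\beta}\to F^L_\beta$ pointwise and boundedly. Also
$$W_{k,\beta}=-\ip{F_{k,\beta}}{F_{k,\beta}}+O(L\,T^{-1}\beta^{-2}).$$
By \eqref{logbound}, $F^L_\beta\to F^L$ in $L^2(\fm)$ as $\beta\to0$. It therefore suffices to show that $F_k-F_{k,\beta}$ and $W_k-W_{k,\beta}$ tend to $0$ in $L^1(\fm)$ as $\beta\to0$, uniformly in $k$.

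We use $|\ell_j(z)|^{-1}\le|\ell_j(x)|^{-3/4}|\alpha_j|^{-1/4}$. Let $B_j(x)$ be the expectation of $|\ell_j(x)|^{-3/4}$. Then
$$B_j(x)\le C\big(T^{-1}+|\ell_j^0(x)|\big)^{-3/4}.$$
By Lemma \ref{count}, at most $CT(r+T^{-1})$ indices have $|\ell^0_j(x)|\le r$. Summing over dyadic ranges of $r\le 1$, and using the total number of indices for the rest, we obtain
$$\frac1T\sum_jB_j(x)\le C,$$
where $C$ depends on $L$ and $\varrho$ but not on $k$ or $x$. The expectation of $|F_k-F_{k,\beta}|$ is at most
$$\frac1T\sum_jB_j(x)\,|\alpha_j|^{-1/4}\mathbf 1_{|\alpha_j|\le2\beta}.$$
By independence, the expectation of $|W_k-W_{k,\beta}|$ is at most
$$\frac2{T^2}\sum_{j\ne l}B_j(x)B_l(x)\,|\alpha_j\alpha_l|^{-1/4}\mathbf 1_{|\alpha_j|\le2\beta}.$$
Integrate over $\hat\xi$ and apply the Cauchy--Schwarz inequality. Both integrals are at most a constant times the square root of the spherical integral of $|\alpha_j|^{-1/2}\mathbf 1_{|\alpha_j|\le2\beta}$. That integral does not depend on $j$ or $k$, and it tends to $0$ with $\beta$.
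\end{proof}

\subsection{End of the proof}
Take expectations in \eqref{main}, let $k\to\infty$, and then let $L\to\infty$. The exponentials $e^{-i\ip\xi{F_k(z)}}$ are bounded by $1$. By Lemma \ref{limits} they converge in measure, the final limit being $e^{-h(\xi)}$, while $W_k(z)$ has the final limit $|b(\xi)|^2$ in $L^1(\fm)$. Since $\int w(x+i\hat\xi)\,dx=\int w\,dx$, we arrive at
$$
A\int\psi\,e^{-h}d\xi\le\int\big(|b|^2\psi-\Delta\psi\big)e^{-h}d\xi\le(\pi^2\kappa^2+d\varepsilon^2)\int\psi\,e^{-h}d\xi .
$$
The last step uses \ref{hb} and \eqref{lap}. This proves Theorem \ref{thm1}.\qed

Corollary \ref{cor1} follows. Indeed $\sum_{H\in\cH_j}\ell_H^{-2}=|v_j|^2/\sin^2\theta_j$, and $\pi N(x,y)=\sum_j|\ip{v_j}{x-y}|+O(1)$, so $\pi\kappa=\max_\pm|\sum\pm v_j|$.

\section{Step \romannumeral4: The mean value formula}\label{periodic}

\subsection{Notation}\label{notW}
Let $\cH$ be a $\Lambda$-invariant arrangement of distinct hyperplanes whose normals span $V$. By local finiteness each $\ip{\nu_H}{\Lambda}$ is a discrete subgroup of $\R$. So the $\Lambda$-orbits $\cH_1,\dots,\cH_n$ are equally spaced parallel families, and we are in setting (P). Each $\cH_j$ projects to a connected torus $\Omega_j\subset\Omega$ of codimension one.

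Fix positive weights $m_j$, write $m_H=m_j$ for $H\in\cH_j$, and put
$$
U_m=\sum_H\frac{m_H^2}{\ell_H^2}=\sum_jm_j^2\big(f_j^2+|v_j|^2\big),\qquad b_m(\xi)=\sum_j\sigma_j(\xi)m_jv_j,
$$
$$
R=\max_{|\xi|=1}h_m(\xi)=\max_{\xi\ \mathrm{generic}}|b_m(\xi)|=\max_\pm\Big|\sum_j\pm m_jv_j\Big| .
$$
If the $m_j$ are integers, then $R/\pi$ is the density $\kappa$ of the arrangement in which $H$ is repeated $m_H$ times. The function
\begin{equation}\label{W}
W=U_m-\ip{F_m}{F_m}=\sum_jm_j^2|v_j|^2-\sum_{j\ne k}m_jm_k\ip{\nu_j}{\nu_k}f_jf_k
\end{equation}
is admissible, and $W_\infty=|b_m|^2$. The unique zero of $F_m$ in a cell is called its {\em centre}.

\subsection{}\label{weighted}
\begin{stat}{Theorem}
(1) With $p$ running over the centres modulo $\Lambda$,
$$
\frac{\sum_pU_m(p)/J_m(p)}{\sum_p1/J_m(p)}=\frac{\int|b_m|^2e^{-h_m}d\xi}{\int e^{-h_m}d\xi}\le R^2 .
$$
In particular $\min U_m\le R^2$.
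\par (2) $\min U_m=R^2$ if and only if $W$ is constant.
\end{stat}
\begin{proof}
Part (1) is Corollary \ref{fourier} for $g=W$ and $g=1$, at $t=m$ and $y=0$. If $W$ is constant, then it equals $|b_m(\xi)|^2$ for every generic $\xi$, hence equals $R^2$. So $U_m=R^2+|F_m|^2$, which has minimum $R^2$. The converse is proved in Section \ref{pf2}.
\end{proof}

\subsection{Residues}\label{res}
By \eqref{W}, $W$ has at most a simple pole along $H\in\cH_j$. Its residue there, with $\ell_H$ oriented by $\nu_j$, is the following function on $\Omega_j$:
$$
G_j=-2m_j\sum_{k\ne j}m_k\ip{\nu_j}{\nu_k}f_k\big|_H .
$$
We shall use one form of Liouville's theorem. Consider a linear combination of products of the $f_j$, restricted to a complex line $x+\mathbb C\xi$, where $x\in V$ and $\xi\in\Lambda$ is generic. It is a rational function of an exponential of the parameter, and it has finite limits at both imaginary ends. If it has no poles, it is therefore constant. For almost every $x$ the line meets no intersection of two distinct hyperplanes. Hence:
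\begin{equation}\label{liouville}
\text{if } G_j=0\text{ for all }j,\text{ then }W\text{ is constant.}
\end{equation}

\section{Step \romannumeral5: The case of equality}\label{pf2}

Until \ref{endweighted} we assume that $\min U_m=R^2$, and we put $G=W-R^2$. By Theorem \ref{weighted}(1),
\begin{equation}\label{eqcase}
G(p)=0\ \text{ at every centre }p,\qquad |b_m(\xi)|=R\ \text{ for every generic }\xi .
\end{equation}
The second statement says that $G_\infty=0$. So by Corollary \ref{fourier},
\begin{equation}\label{P0}
\Phi_t[G]=0\quad\text{for all positive weights }t .
\end{equation}
We use the freedom in $t$ to carry the vanishing of $G$ from the centres to the hyperplanes.

\subsection{}\label{vary}
\begin{stat}{Lemma}
If $\Phi_t[g]=0$ for all positive $t$, then for all $t$ and $j$ the function $\Phi_t[gf_j]$ is invariant under translations by $\R\nu_j$.
\end{stat}
\begin{proof}
Let $\phi$ be smooth with compact support. By \eqref{push}, $\int g\,\phi(F_t)\,dx=0$ for all $t$. By Lemma \ref{proper} the support of the integrand stays away from the hyperplanes, locally uniformly in $t$. Differentiating in $t_j$ gives $\int gf_j\,(\partial_{\nu_j}\phi)(F_t)\,dx=0$. By \eqref{push} again, $\partial_{\nu_j}\Phi_t[gf_j]=0$ as a distribution.
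\end{proof}

The next lemma is the familiar description of the end of the central path in linear programming (see for instance \cite{DSV}). We prove it for our periodic barrier.

Let $K$ be a cell, $\eta\ne0$ and $y\in V$. Let $E$ be the face of $\overline K$ on which $\ip\eta\cdot$ is minimal, $X$ its affine hull, $r$ its codimension, and $X^\perp$ its normal space, which contains $\eta$. The families with $\nu_j\notin X^\perp$ induce a periodic arrangement on $X$. Its field $F^X_t$ is the tangential component of their contribution to $F_t$, and its Jacobian is denoted by $J^X_t$. If $X$ is a point we put $J_t^X=1$. Orient the hyperplanes meeting $\overline K$ so that $\ell_H>0$ on $K$, and write $t_H=t_j$ for $H\in\cH_j$.

\subsection{}\label{path}
\begin{stat}{Lemma}
Let $p_\lambda\in K$ be defined by $F_t(p_\lambda)=y+\lambda\eta$. As $\lambda\to+\infty$:
\par (1) $p_\lambda$ tends to the point $p_\infty$ in the relative interior of $E$ at which $F^X_t$ equals the tangential component of $y$.
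\par (2) $\lambda\,\ell_H(p_\lambda)\to\ip{\nu_H}q>0$ for $H\supseteq X$, where $q\in X^\perp$ is the unique vector with these signs satisfying
$$\sum_{H\supseteq X}\frac{t_H\nu_H}{\ip{\nu_H}q}=\eta .$$
\par (3) $\lambda^{-2r}J_t(p_\lambda)\to J^X_t(p_\infty)\,D(q)>0$, where $D(q)$ is the determinant of $\sum_{H\supseteq X}t_H\,\nu_H\otimes\nu_H/\ip{\nu_H}q^2$ on $X^\perp$.
\end{stat}
\begin{proof}
On $\overline K$ we have $F_t=\sum t_H\nu_H/\ell_H+(\text{a smooth function})$, where the sum is over the hyperplanes meeting $\overline K$. Let $a$ be in the relative interior of $E$. Pairing the equation for $p_\lambda$ with $a-p_\lambda$ gives
$$
\sum_Ht_H\frac{\ell_H(a)}{\ell_H(p_\lambda)}+\lambda\ip\eta{p_\lambda-a}=O(1),
$$
and every term on the left is non-negative. If $H\not\supseteq X$, then $\ell_H(a)>0$, so $\ell_H(p_\lambda)\ge c$. Also $\ip\eta{p_\lambda-a}=O(1/\lambda)$, which in a polytope implies $\dist(p_\lambda,E)=O(1/\lambda)$. With Lemma \ref{proper} we get $c\le\lambda\ell_H(p_\lambda)\le C$ for $H\supseteq X$.

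So along subsequences the limits in (1) and (2) exist. They satisfy the stated equations, as one sees from the tangential and the normal component of $F_t(p_\lambda)=y+\lambda\eta$. These equations have unique solutions by strict concavity, so the full limits exist. Finally, $-DF_t(p_\lambda)$ is $\sum_{H\supseteq X}t_H\,\nu_H\otimes\nu_H/\ell_H(p_\lambda)^2$ plus a convergent term, whose tangential block tends to $-DF^X_t(p_\infty)$. This gives (3).
\end{proof}

In particular $f_j(p_\lambda)=O(\lambda)$ for all $j$, and $G(p_\lambda)=O(\lambda^{\min(r,2)})$.

\subsection{}\label{codim1}
\begin{stat}{Proposition}
For every $j$ we have $(G_j)_\infty=0$, and $\Phi_t[Gf_j]=0$ for all positive $t$.
\end{stat}
\begin{proof}
The families not parallel to $\cH_j$ put $\Omega_j$ in setting (P), and $G_j$ is admissible there. Write $\Phi^j_t$ for the corresponding sums. (If $d=1$, then $\Omega_j$ is a point and $\Phi^j_t[g]=g$.) The families parallel to $\cH_j$ contribute a constant $\gamma_j$ to $G_j$. So for $\xi\perp\nu_j$ which is generic on $\Omega_j$,
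$$
(G_j)_\infty(\xi)=\gamma_j+2im_j\ip{\nu_j}{b'},\qquad b'=\sum_{\nu_k\nparallel\nu_j}\sigma_k(\xi)m_kv_k .
$$
At the points $\xi\pm\varepsilon\nu_j$ the vector $b_m$ equals $b'\pm c\,\nu_j$ for some $c>0$. By \eqref{eqcase} these two vectors have the same length, so $\ip{\nu_j}{b'}=0$. Thus $(G_j)_\infty=\gamma_j$, and Corollary \ref{fourier} gives $\Phi^j_t[G_j]=\gamma_j\Phi^j_t[1]$.

By \eqref{P0} and Lemma \ref{vary},
$$\Phi_t[Gf_j](y)=\lim_{\lambda\to+\infty}\Phi_t[Gf_j](y+\lambda\nu_j).$$
We compute the limit cell by cell, using Lemma \ref{path} with $\eta=\nu_j$. A cell with $r\ge2$ contributes $O(\lambda^{3-2r})$. A cell with $r=1$ and $X\notin\cH_j$ contributes $O(\lambda^{-1})$, because $f_j$ stays bounded. If $X\in\cH_j$, then $q=t_j\nu_j$ and $D(q)=1/t_j$, while $\lambda^{-2}Gf_j\to G_j(p_\infty)/t_j^2$. Such a cell contributes $G_j(p_\infty)/(t_jJ^X_t(p_\infty))$. Every cell of $\Omega_j$ occurs as the face $E$ for exactly one cell of $\Omega$. Hence, with $\bar y$ the tangential component of $y$,
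$$
\Phi_t[Gf_j](y)=t_j^{-1}\Phi^j_t[G_j](\bar y)=t_j^{-1}\gamma_j\,\Phi^j_t[1](\bar y).
$$
For $t=m$ and $y=0$ the left hand side vanishes by \eqref{eqcase}. As $\Phi^j_t[1]>0$, we get $\gamma_j=0$, and both claims follow.
\end{proof}

For an intersection $X$ of hyperplanes of $\cH$ which has codimension two, the leading part of $W$ along $X$ is the following rational function of $q\in X^\perp$:
$$
W_X(q)=-\sum_{H\ne H',\ H\cap H'=X}\frac{m_Hm_{H'}\ip{\nu_H}{\nu_{H'}}}{\ip{\nu_H}q\ip{\nu_{H'}}q}.
$$

\subsection{}\label{codim2}
\begin{stat}{Proposition}
$W_X=0$ for every such $X$.
\end{stat}
\begin{proof}
Fix a plane $\Pi$ spanned by two of the normals, and put
$$g=-\sum m_jm_k\ip{\nu_j}{\nu_k}f_jf_k,$$
the sum being over the ordered pairs for which $\nu_j,\nu_k$ span $\Pi$. By Proposition \ref{codim1} and Lemma \ref{vary}, each $\Phi_m[Gf_jf_k]$ is invariant under translations by $\R\nu_j$ and by $\R\nu_k$. So $\Phi_m[Gg]$ is constant on $\Pi$. By \eqref{eqcase} it vanishes at $0$, hence on all of $\Pi$.

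Let $\eta\in\Pi$ be parallel to no normal, and lie in no other plane spanned by normals. This excludes finitely many lines of $\Pi$. Apply Lemma \ref{path} with $t=m$ and $y=0$. No cell has $r=1$, and a cell with $r\ge3$ contributes $O(\lambda^{4-2r})$ to $\Phi_m[Gg](\lambda\eta)$. If $r=2$, then $X^\perp=\Pi$, and both $\lambda^{-2}G(p_\lambda)$ and $\lambda^{-2}g(p_\lambda)$ tend to $W_X(q)$. Therefore
$$
0=\lim_{\lambda\to+\infty}\Phi_m[Gg](\lambda\eta)=\sum_{\text{cells with }r=2}\frac{W_X(q)^2}{J^X_m(p_\infty)D(q)},
$$
and every term of this sum vanishes.

Now let $X$ be given with $X^\perp=\Pi$. Choose a cell having a face $E$ of codimension two in $X$, and let $q$ run over the open sector of $\Pi$ which this cell occupies at $E$. The vector $\eta(q)=\sum_{H\supseteq X}m_H\nu_H/\ip{\nu_H}q$ lies in the interior of the inner normal cone of $E$, so it is minimized exactly on $E$. The map $q\mapsto\eta(q)$ is a local diffeomorphism, so $\eta(q)$ avoids the excluded lines for a dense set of $q$. On this set $W_X(q)=0$, and so $W_X$ vanishes identically.
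\end{proof}

\subsection{End of the proof of Theorem \ref{weighted}}\label{endweighted}
Let $H\in\cH_j$. The function $G_j$ can have poles only along the intersections $X=H\cap H'$. Its polar part along $X$ is the residue of $W_X$ along $H$, which is zero by Proposition \ref{codim2}. By the argument of \ref{res}, applied on $\Omega_j$, the function $G_j$ is constant. By Proposition \ref{codim1} this constant is $0$. By \eqref{liouville}, $W$ is constant.\qed

\subsection{Proof of Theorem \ref{thm2}}
Let $m_H$ be the number of times that $H$ is repeated, so that $R=\pi\kappa$. If some $m_H>1$, then $U<U_m$ off the hyperplanes, and $\min U<R^2$ by Theorem \ref{weighted}. We may therefore assume that all $m_H=1$, and then $U=U_m$.

Assume (1). By Theorem \ref{weighted}, $W=R^2$. For $P=\prod_j\sin\theta_j$ one has $\Delta P=-WP$, so $\Delta P=-R^2P$. Let $r_H$ be the reflection in $H\in\cH$. The function $P+P\circ r_H$ is an analytic solution of the same equation, and it vanishes on $H$ together with its normal derivative. So it is zero. Hence $r_H$ preserves the zero set of $P$, which is the union of $\cH$.

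Assume that $\cH$ is stable under its reflections. The partial fraction expansion of the cotangent gives
$$F_m(x)=\lim_{L\to\infty}\sum_{|\ell_{H'}(x)|\le L}\frac{\nu_{H'}}{\ell_{H'}(x)}.$$
So $F_m$ commutes with the symmetries of $\cH$, and $\ip{\nu_H}{F_m}-1/\ell_H$ is odd under $r_H$. For $H\in\cH_j$ its restriction to $H$ is $-G_j/2$, which therefore vanishes. By \eqref{liouville} and Theorem \ref{weighted}, (1) holds.

Finally, the group generated by the $r_H$ permutes a locally finite set of bounded cells, so it acts properly. By \cite[Ch. V, \S3 and Ch. VI, \S2]{Bou} it is an affine Weyl group and $\cH$ is its set of mirrors. Equivalently, $\cH$ is the set of mirrors of an affine root system in the sense of \cite{Mac}.\qed

\section{Polarization inequality -- root system correspondence}\label{table}

Table \ref{table1} lists the sharp inequalities for the inverse square kernel discussed above. In each row the bound is the square of $\pi$ times the largest crossing density of a geodesic. In the first row the density is taken along the unit circle, and in the last row the description of the extremal configurations refers to periodic arrangements.

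\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Space & Potential & Bound & Extremal & Proved in\\
 & & & configurations & \\ \hline\hline
Circle & $\sum|z-z_j|^{-2}$ & $n^2/4$ & regular polygons & \cite{ABE}\\ \hline
Sphere & $\sum\ip{u_j}{x}^{-2}$ & $n^2$ & finite reflection & \cite{MO1}, \cite{MO2}\\
 & & & systems & \\ \hline
Euclidean & $\sum\dist(x,H)^{-2}$ & $\pi^2\kappa^2$ & affine root & Theorems\\
space & & & systems & \ref{thm1}, \ref{thm2}\\ \hline
\end{tabular}
\caption{Sharp polarization inequalities and their extremal configurations.}\label{table1}
\end{center}
\end{table}

For the arrangement $\{\ip\alpha x\in\Z\}$ of a reduced finite root system with Weyl vector $\rho$, the common value of $\min U$ and $\pi^2\kappa^2$ is $4\pi^2|\rho|^2$. For the cubic grid it is $\pi^2d$. The grid consists of $d$ families of unit density, so a sharp bound in terms of the total density of the hyperplanes alone would give only $\pi^2d^2$.

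\section{Further remarks}\label{further}

\subsection{Equality without periodicity}\label{nonper}
Add finitely many hyperplanes to the arrangement of an affine root system. This increases $U$ and does not change $\kappa$, so by Theorem \ref{thm1} we still have $\inf U=\pi^2\kappa^2$. Some assumption of recurrence is thus needed in Theorem \ref{thm2}.

\subsection{An example}
Take for $v_1,v_2,v_3$ the positive roots of $A_2$, with $|v_j|^2=2$, so that $|b_m|^2=R^2=8$ for unit weights. If the three families have a common point, we obtain the affine arrangement of type $A_2$, and $U=8$ at every centre. Shifting one family by half its period gives the trihexagonal tiling. There $U=6$ and $J=9$ at the centre of the hexagon, while $U=24$ and $J=144$ at the centres of the two triangles. The weighted mean is again $8$, as Theorem \ref{weighted} requires, but the minimum has dropped.

\subsection{Weighted extremal arrangements}
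The function $\Psi=\prod|\sin\theta_j|^{m_j}$ satisfies
$$
\Big(-\Delta+\sum_j\frac{m_j(m_j-1)|v_j|^2}{\sin^2\theta_j}\Big)\Psi=W\Psi .
$$
So Theorem \ref{weighted} says that a weighted periodic arrangement is extremal exactly when $\Psi$ is an eigenfunction of this Calogero--Moser--Sutherland operator. With weights there are extremal arrangements which are not stable under reflections. For positive $\mu_1,\dots,\mu_k$ take the space $\sum\mu_ix_i=0$ with the norm $(\sum\mu_ix_i^2)^{1/2}$, and give the family $x_i-x_j\in\pi\Z$ the weight $\mu_i\mu_j$. The addition formula for the cotangent shows that $W$ is constant. This is the ground state of D. Sen's multispecies model (see \cite{Sen}).

\subsection{Further generalizations}
We do not know whether Theorem \ref{thm2} holds for all uniformly recurrent arrangements. It would also be interesting to find a version of Theorem \ref{thm1} in hyperbolic space for which the cocompact reflection groups are extremal.

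\end{document}
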